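\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Var}{V}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
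\newcommand{\sO}{\mathscr{O}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\fy}{\mathfrak{y}}

\title[Symmetry of Bernstein--Sato polynomials without freeness]{Symmetry of Bernstein--Sato polynomials without freeness, and the roots of hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy

\begin{abstract}
For any Saito-holonomic, strongly Euler-homogeneous divisor we trap the dual of $\sD[s]f^s$ between two explicit cyclic modules. This gives reflection inequalities for the roots of the reduced Bernstein--Sato polynomial. When the Jacobian ideal is strongly Cohen--Macaulay of codimension $c$, it gives an exact symmetry about $-c/2$, as anticipated by Narv\'aez Macarro. We then show that the root formula for free hyperplane arrangements is a lower bound for every reduced arrangement, and that it misses at most $r-2$ roots for each dense flat of rank $r\geq 2$. Finally, we determine all the roots for tame locally quasi-homogeneous divisors in any dimension.
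\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a reduced singular germ on an $n$-dimensional complex manifold, let $b_f(s)$ be its Bernstein--Sato polynomial, and put $\widetilde b_f(s)=b_f(s)/(s+1)$. This paper concerns the following two symmetries.

\begin{theorem}[\cite{Yano}, \cite{NM}]\label{thm-classical}
If $f$ is a quasi-homogeneous isolated singularity, then $\widetilde b_f(s)=\pm\widetilde b_f(-s-n)$. If $f$ is free, Saito-holonomic and strongly Euler-homogeneous, then $\widetilde b_f(s)=\pm\widetilde b_f(-s-2)$.
\end{theorem}

Narv\'aez Macarro suggested in \cite{NM} that these are the two ends of a family of symmetries with intermediate shifts. He proved the second by dualizing the logarithmic Spencer complex, which for such $f$ is a free resolution of $\sD[s]f^s$.

Bath asked in \cite[Remark 3.13]{Acyc} what remains of this resolution when freeness is weakened to tameness. In \cite{BathC3} he showed that a complex of logarithmic forms takes its place. For locally quasi-homogeneous divisors in $\C^3$ he also dualized that complex and obtained a partial symmetry. Without tameness the complex need not resolve $\sD[s]f^s$.

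Our starting point is that one does not need a resolution. The failure of exactness has such large grade that the dual does not see it. So the complex computes the dual of $\sD[s]f^s$ with no hypothesis on projective dimensions, and two filtrations of it bound that dual from either side.

Let $c$ be the codimension of $\Sing(f)$ in the ambient manifold. Let $Z^p$ be the module of holomorphic $p$-forms killed by $df\wedge$. Define $\kappa$ to be the least integer $\geq2$ such that
\begin{equation}\label{eqn-kappa}
\Ext^p_{\sO}(Z^{p+1},\sO)=0\quad\text{for all }p\geq\kappa-1 .
\end{equation}
Write $\mu(\alpha)$ for the multiplicity of $-\alpha$ as a root of $\widetilde b_f$.

\begin{theorem}\label{thm-main}
Let $f$ be Saito-holonomic and strongly Euler-homogeneous. Then $c\leq\kappa\leq n$, and for every $\alpha$:
\begin{enumerate}[label=(\alph*)]
\item $\mu(\alpha)\leq\sum_{j\geq0}\mu(c-\alpha+j)$;
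\item $\mu(\alpha)\leq\sum_{j\geq0}\mu(\kappa-\alpha-j)$.
\end{enumerate}
If $\kappa=c$, in particular if the Jacobian ideal is strongly Cohen--Macaulay, then
\[
\widetilde b_f(s)=\pm\,\widetilde b_f(-s-c).
\]
\end{theorem}

Both halves of Theorem \ref{thm-classical} are special cases. Parts (a) and (b) show that the least and greatest roots of $\widetilde b_f(-s)$ satisfy
\[
c\leq\alpha_{\min}+\alpha_{\max}\leq\kappa .
\]
M.~Saito's general bound is $\alpha_{\min}+\alpha_{\max}\leq n$ \cite{SaitoMicro}.

Now let $f$ define a reduced central hyperplane arrangement. A flat $Y$ has a rank $r_Y$ and lies in $d_Y$ hyperplanes. It is \emph{dense} if those hyperplanes form an indecomposable arrangement. Taking unions over the dense flats, set
\[
\mathcal C(f)=\bigcup_Y\Big\{-\frac{k}{d_Y}\ \Big|\ r_Y\leq k\leq 2d_Y-r_Y\Big\},\qquad
\mathcal T(f)=\bigcup_Y\Big\{-2+\frac{j}{d_Y}\ \Big|\ 2\leq j< r_Y\Big\}.
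\]
For free arrangements the zero set $Z(b_f)$ equals $\mathcal C(f)$ \cite{BathComb}, following work of Maisonobe \cite{Maisonobe}. In general $Z(b_f)$ is not determined by the intersection lattice \cite{Walther17}.

Davis and Yang \cite{DY} and Wu \cite{Wu} recently proved the $n/d$ Conjecture. They showed more: every element of $\mathcal C(f)\cap[-1,0)$ is a root. Below $-1$, the inclusion $\mathcal C(f)\subseteq Z(b_f)$ was known for free and generic arrangements and in rank three \cite{BathComb,Walther05,SaitoArr,BathC3}. We prove it for all arrangements.

\begin{theorem}\label{thm-arr}
For every reduced central arrangement,
\[
\mathcal C(f)\subseteq Z(b_f)\subseteq\mathcal C(f)\cup\mathcal T(f).
\]
For $0<\alpha<1$, the multiplicity of $-2+\alpha$ in $b_f$ is at least that of $-\alpha$. If $\kappa=2$, then $b_f(s)=\pm b_f(-s-2)$ and $Z(b_f)=\mathcal C(f)$.
\end{theorem}

Free arrangements attain the lower bound and generic ones attain the upper bound. The condition $\kappa=2$ is strictly weaker than freeness: Example \ref{ex-ER} gives an arrangement that is not even tame and has a symmetric Bernstein--Sato polynomial. We do not decide which elements of $\mathcal T(f)$ are roots for an arbitrary arrangement. For tame arrangements we do.

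\begin{theorem}\label{thm-tamearr}
Let $f$ be a reduced, central, tame arrangement. For a dense flat $Y$ of rank at least two, let $\Sigma_Y\subseteq\mathbb P^{r_Y-1}$ be the critical set of a generic master function of the localization at $Y$. Let $\rho_Y$ be the least degree in which $\Sigma_Y$ imposes independent conditions on forms. Then
\[
Z(b_f)=\{-1\}\cup\bigcup_Y\Big\{-\frac{k}{d_Y}\ \Big|\ r_Y\leq k< d_Y+r_Y+\rho_Y\Big\}.
\]
\end{theorem}

This follows from Theorem \ref{thm-tame}, which reads the roots of any tame locally quasi-homogeneous divisor off Hilbert series of logarithmic forms.

\vspace{2mm}

Section 2 constructs the complex, bounds its dual and proves Theorem \ref{thm-main}. Section 3 begins with Theorem \ref{thm-arr}. It then turns to tame divisors, where the noncommutative Acyclicity Lemma of \cite{Acyc} applies.

\section{The Theorem for Saito-holonomic Divisors}

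We work at a point $\fx$ of a complex manifold $X$ of dimension $n$. Write $\sO$, $\Omega^p$ and $\sD$ for the stalks at $\fx$, and put $A=\sD[s]$. The divisor $D$ of $f$ is reduced and singular at $\fx$. Throughout this section it satisfies both of the following conditions near $\fx$.

\begin{define}
The divisor $D$ is \emph{Saito-holonomic} if the logarithmic stratification of \cite{KSaito} is locally finite. The tangent spaces of the strata are spanned by the logarithmic derivations $\Der(-\log f)$. The divisor is \emph{strongly Euler-homogeneous} if at each $\fy\in D$ there is a derivation $E_\fy$ that vanishes at $\fy$ and satisfies $E_\fy\bullet f=f$.
\end{define}

Fix $E=E_\fx$. The Jacobian ideal $J$ contains $f$ and has height $c\geq2$. It is \emph{strongly Cohen--Macaulay} if every nonzero cohomology module of the Koszul complex $K=(\Omega^\bullet,df\wedge)$ is Cohen--Macaulay of codimension $c$.

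A meromorphic form $\omega$ lies in $\Omega^p(\log f)$ when $f\omega$ and $df\wedge\omega$ are holomorphic. Let $\Omega^p_E\subseteq\Omega^p(\log f)$ be the kernel of the contraction $\iota_E$. Since $\iota_E(df/f)=1$, we have
\begin{equation}\label{eqn-split}
\Omega^p(\log f)=\Omega_E^p\oplus\frac{df}{f}\wedge\Omega_E^{p-1},\qquad df\wedge:\Omega^p_E\xrightarrow{\ \simeq\ }Z^{p+1}.
\end{equation}
The inverse of the isomorphism is $\zeta\mapsto\iota_E\zeta/f$.

\begin{lemma}\label{lem-kappa}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item The element $f$ kills $\Ext^q_\sO(\Omega^p_E,\sO)$ for $q\geq1$.
\item We have $c\leq\kappa\leq\max_p\pdim H^p(K)$. Hence $\kappa\leq n$, and $\kappa=c$ if $J$ is strongly Cohen--Macaulay.
\item The germ $g=f+z^2$ on $X\times\C$ is Saito-holonomic and strongly Euler-homogeneous, with $c(g)=c+1$ and $\kappa(g)\leq\kappa+1$.
\end{enumerate}
\end{lemma}

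\begin{proof}
(a) Multiplication by $f$ on $\Omega^p(\log f)$ factors through the free module $\Omega^p$, and $\Omega^p_E$ is a direct summand of $\Omega^p(\log f)$.

(b) Let $m=\max_p\pdim H^p(K)\geq 2$, and let $B^p\subseteq Z^p$ be the boundaries of $K$. If $\pdim Z^p\leq m-2$, then $\pdim B^p\leq m-1$, and so $\pdim Z^{p-1}\leq m-2$. Starting from $Z^n=\Omega^n$, we get $\pdim Z^p\leq m-2$ for all $p$. Thus $\kappa\leq m$.

For the lower bound we may assume $c\geq3$. As $K$ is exact below degree $c$, the complex $\Omega^0\to\cdots\to\Omega^{c-2}$ resolves $Z^{c-1}$. Therefore $\Ext^{c-2}(Z^{c-1},\sO)=\sO/J\neq0$.

(c) We have $\Sing(g)=\Sing(f)\times\{0\}$. A derivation $\delta$ with $\delta\bullet f=af$ lifts to $\delta+\frac a2z\partial_z\in\Der(-\log g)$. This gives both hypotheses for $g$, as well as $c(g)=c+1$.

Place $Z^{p+1}$ in degree $p$ of the complex $Z^{p+1}\to\Omega^{p+1}\to\cdots\to\Omega^n$. This complex is quasi-isomorphic to $\tau_{\geq p+2}K$, and its other terms are free. So for $p\geq1$,
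\[
\Ext^p_\sO(Z^{p+1},\sO)=H^0\RHom_\sO(\tau_{\geq p+2}K,\sO).
\]
Let $\sO'$ be the local ring of $X\times\C$. The Koszul complex of $g$ is quasi-isomorphic to $K[-1]$, viewed over $\sO'$ through $\sO=\sO'/(z)$. On complexes of $\sO$-modules we have $\RHom_{\sO'}(-,\sO')=\RHom_\sO(-,\sO)[-1]$. Hence $\Ext^{p+1}_{\sO'}(Z_g^{p+2},\sO')\simeq\Ext^p_\sO(Z^{p+1},\sO)$ for $p\geq1$, and the claim follows.
\end{proof}

\subsection{The complex and its grades}

Filter $A$ by total order, so that $s$ has order one and $\gr A=\sO[\xi,s]$. The ring $A$ is Auslander regular of global dimension $n+1$. We use three facts about a nonzero finite $A$-module $M$, all from \cite[Appendix IV]{Bjork}.
\begin{itemize}
\item Its grade $j(M)=\min\{i\mid\Ext^i_A(M,A)\neq0\}$ equals $2n+1-\dim\Ch(M)$. Also $\Ch\Ext^i_A(M,A)\subseteq\Ch M$.
\item The module $\Ext^{j(M)}_A(M,A)$ is \emph{pure} of grade $j(M)$: all its nonzero submodules have that grade.
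\item The module $M$ is pure if and only if $\Ext^i_A(\Ext^i_A(M,A),A)=0$ for all $i\neq j(M)$.
\end{itemize}
Call a finite module \emph{negligible} if it is zero or has grade $n+1$.

For $k\in\Z$ define the right $A$-module
\[
N_k=(f^{s+k}dx)\cdot A\ \subseteq\ \Omega^n[1/f,s]f^s .
\]
The $\C[s]$-annihilator of $N_k/N_{k+1}$ is generated by $b_f(s+k)$.

\begin{define}[cf.\ \cite{BathSaito,BathC3}]
Let $L_k$ be the complex of right $A$-modules with terms $L_k^p=\Omega^p(\log f)f^{s+k+1}\otimes_\sO A$ for $0\leq p\leq n$. Omitting the symbol $f^{s+k+1}$, its differential is
\[
\omega\otimes P\mapsto d\omega\otimes P+\frac{df}{f}\wedge\omega\otimes(s+k+1)P+\sum_i dx_i\wedge\omega\otimes\partial_iP .
\]
The right action of $A$ gives a surjective augmentation $L_k^n\to N_k$. We have inclusions of complexes $L_{k+1}\subseteq L_k$.
\end{define}

Off $D$ the augmented complex is the usual Spencer resolution, so it is exact there.

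\begin{lemma}\label{lem-negligible}
The cohomology modules of the augmented complex $L_k\to N_k$ are negligible. So is $N_k/N_{k+1}$, and so is every submodule of $\Ext^n_A(N_k,A)$ supported on $D$.
\end{lemma}

\begin{proof}
Give $L^p_k$ the filtration $F_iL_k^p=\Omega^p(\log f)\otimes F_{i+p}A$. The associated graded complex is $\Omega^\bullet(\log f)[\xi,s]$, with differential $(\sum_i\xi_idx_i+s\,df/f)\wedge$. For $\delta\in\Der(-\log f)$ with symbol $\sigma(\delta)$, contraction with $\delta$ shows that $\sigma(\delta)+s(\delta\bullet f)/f$ kills its cohomology. Let $W\subseteq T^*X\times\C$ be the common zero locus of these functions. Then $W$ contains the characteristic variety of each $H^p(L_k)$. It therefore contains those of $N_k$ and of $\Ext^n_A(N_k,A)$.

Over a point $\fy\in D$, the equation attached to $E_\fy$ reads $s=0$. The other equations then say that $\xi$ is conormal to the stratum through $\fy$. By Saito-holonomicity, the part of $W$ over $D$ has dimension at most $n$. Every module in the statement is supported on $D$ and has characteristic variety inside $W$, so it is negligible.
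\end{proof}

\subsection{The dual}

Put $N_k^*=\Ext^n_A(N_k,A)$, a left $A$-module. After inverting $f$, all the $L_k$ become the same free resolution. Its dual has zeroth cohomology
\[
A[1/f]\Big/\sum_iA[1/f]\Big(\partial_i+s\frac{\partial_i\bullet f}{f}\Big)=\sO[1/f,s]f^{-s}.
\]
This identifies $N_k^*[1/f]$ with $\sO[1/f,s]f^{-s}$, compatibly for all $k$. Under the identification,
\begin{equation}\label{eqn-functional}
\text{the functional } f^{s+j}\otimes P\mapsto P\text{ on the degree zero term has class }f^{-s-j}.
\end{equation}

\begin{lemma}\label{lem-dual}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item The augmentation induces an isomorphism $N_k^*\simeq H^0\RHom_A(L_k,A)$.
\item The modules $N_k^*$ form an increasing chain of submodules of $\sO[1/f,s]f^{-s}$.
\item The $\C[s]$-annihilator of $N^*_{k+1}/N^*_k$ is generated by $b_f(s+k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
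(a) The cone $C$ of $L_k\to N_k[-n]$ has cohomology only in degrees $p\leq n-1$. By Lemma \ref{lem-negligible}, $\Ext^q_A(H^pC,A)=0$ for $q\leq n$. So $\RHom_A(C,A)$ has no cohomology in degrees below $2$, which proves (a).

(b) The kernel of $N_k^*\to N_k^*[1/f]$ is supported on $D$, so it is negligible. Since $N_k^*$ is pure of grade $n$, this kernel is zero.

(c) Every nonzero submodule of $N_k$ has a characteristic variety of dimension $n+1$, as one sees off $D$. Thus $N_k$ is pure of grade $n$. Consider $M=\Ext_A^{n+1}(N_k,A)$. The groups $\Ext_A^i(M,A)$ vanish for $i\leq n$ by Auslander's condition, and for $i=n+1$ by purity. Hence $M=0$.

As $T=N_k/N_{k+1}$ is negligible, the long exact sequence now gives $N_{k+1}^*/N_k^*\simeq\Ext_A^{n+1}(T,A)$. By biduality $T\simeq\Ext_A^{n+1}(\Ext_A^{n+1}(T,A),A)$. So $T$ and $\Ext_A^{n+1}(T,A)$ have the same $\C[s]$-annihilator.
\end{proof}

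Put $V_k=Af^{-s-k}$. The $\C[s]$-annihilator of $V_{k+1}/V_k$ is generated by $b_f(-s-k-1)$. A subscript $\lambda$ will denote localization at the ideal $(s-\lambda)$ of $\C[s]$. The next statement is the heart of the paper.

\begin{proposition}\label{prop-sandwich}
For every $k\in\Z$ and $\lambda\in\C\setminus\Z$,
\[
(V_{k+c-1})_\lambda\subseteq(N_k^*)_\lambda\qquad\text{and}\qquad N_k^*\subseteq V_{k+\kappa-1}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the lower bound.} For $0\leq i\leq c-2$ define a subcomplex $K_i\subseteq L_k$ by
\[
K_i^p=f^{i-p}\Omega^pf^{s+k+1}\otimes A\quad(p\leq i),\qquad K_i^p=L_k^p\quad(p>i).
\]
Then $L_k=K_0\supseteq K_1\supseteq\cdots\supseteq K_{c-2}$. Multiplication by $f$ identifies $\Omega^i(\log f)/\Omega^i$ with the kernel $\overline Z{}^i$ of $df\wedge$ on $\Omega^i/f\Omega^i$. So for $i\geq1$ the quotient $K_{i-1}/K_i$ is
\[
\big(\Omega^0/f\Omega^0\to\cdots\to\Omega^{i-1}/f\Omega^{i-1}\to\overline Z{}^i\big)\otimes_\sO A .
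\]
The terms $d\omega$ and $dx_j\wedge\omega$ of the differential land in $K_i$. Therefore the map out of degree $p$ is $(s+k+i-p)\,df\wedge$.

The ideal $J$ has depth $c-1>i$ on $\sO/(f)$. So the Koszul complex $K\otimes\sO/(f)$ is exact in degrees at most $i$. Since $A$ is flat over $\sO$ and $\lambda\notin\Z$, the complex $(K_{i-1}/K_i)_\lambda$ is exact.

It follows that $K_{c-2}\to L_k$ is a quasi-isomorphism after localizing at $\lambda$. Projection onto the degree zero term is a chain map
\[
K_{c-2}\to f^{s+k+c-1}\otimes A\simeq A.
\]
By Lemma \ref{lem-dual}(a) it defines an element of $(N_k^*)_\lambda$. By \eqref{eqn-functional} this element is $f^{-s-k-c+1}$.

\emph{Step 2: a filtration of the dual.} Let $G_k^p\subseteq L_k$ be the subcomplex that is zero in degrees below $p$, is $\Omega_E^pf^{s+k+1}\otimes A$ in degree $p$, and agrees with $L_k$ in higher degrees. Then $G_k^0=L_k$ and $G_k^n=0$.

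By \eqref{eqn-split}, $\iota_E$ identifies $\Omega^{p+1}(\log f)/\Omega_E^{p+1}$ with $\Omega^p_E$. Thus $G_k^p/G_k^{p+1}$ is a two-term complex in degrees $p$ and $p+1$,
\[
(\Omega_E^p\otimes\sD)[s]\xrightarrow{\ s+\theta\ }(\Omega_E^p\otimes\sD)[s],
\]
where $\theta$ is a $\sD$-linear endomorphism of $\Omega_E^p\otimes\sD$. The map induced by $s+\theta$ on
\[
\Ext_A^{p+1}(\Omega^p_E\otimes A,A)=\Ext_\sD^{p+1}(\Omega_E^p\otimes\sD,\sD)[s]
\]
is monic in $s$, hence injective. So projection onto the degree $p$ term gives a surjection
\begin{equation}\label{eqn-Tp}
A\otimes_\sO\Ext^p_\sO(\Omega_E^p,\sO)\twoheadrightarrow T^p_k:=H^0\RHom_A(G_k^p/G_k^{p+1},A).
\end{equation}

Let $F_pN_k^*$ be the image of $H^0\RHom_A(L_k/G_k^{p+1},A)$ in $N_k^*$. Then $F_{n-1}N_k^*=N_k^*$. By \eqref{eqn-Tp} and \eqref{eqn-functional}, $F_0N_k^*=V_{k+1}$. We also have exact sequences
\begin{equation}\label{eqn-Fp}
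H^0\RHom_A(L_k/G_k^p,A)\to H^0\RHom_A(L_k/G_k^{p+1},A)\to T_k^p .
\end{equation}

\emph{Step 3: the upper bound.} By \eqref{eqn-kappa}, \eqref{eqn-split} and \eqref{eqn-Tp}, $T_k^p=0$ for $p\geq\kappa-1$. Hence $N_k^*=F_{\kappa-2}N_k^*$.

The inclusion $L_{k+1}\subseteq L_k$ carries $G^p_{k+1}$ into $G^p_k$, and on $\Omega_E^p$ it is multiplication by $f$. By Lemma \ref{lem-kappa}(a) and \eqref{eqn-Tp}, the induced map $T_k^p\to T_{k+1}^p$ is zero for $p\geq1$. So \eqref{eqn-Fp} gives $F_pN_k^*\subseteq F_{p-1}N_{k+1}^*$ for $p\geq1$. Applying this $\kappa-2$ times,
\[
N_k^*=F_{\kappa-2}N_k^*\subseteq F_0N^*_{k+\kappa-2}=V_{k+\kappa-1}.\qedhere
\]
\end{proof}

\subsection{The Theorem}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The statements about $\kappa$ are Lemma \ref{lem-kappa}(b). Suppose first that $\alpha\notin\Z$. Then $\mu$ also records multiplicities in $b_f$ on the classes $\pm\alpha+\Z$.

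(a) Localize at $s=\alpha-c+1$. For $m\gg0$, Proposition \ref{prop-sandwich} gives
\[
N_{-m}^*\subseteq V_{c-2}\subseteq V_{c-1}\subseteq N_0^*.
\]
The annihilator of $V_{c-1}/V_{c-2}$ is generated by $b_f(-s-c+1)$, which vanishes to order $\mu(\alpha)$ at our point. By Lemma \ref{lem-dual}(c), the product $\prod_{j=1}^mb_f(s-j)$ kills $N_0^*/N^*_{-m}$. It vanishes to order at most $\sum_{j\geq0}\mu(c-\alpha+j)$. This proves (a).

(b) Localize at $s=1-\alpha$. For $m\gg0$ we have
\[
V_{\kappa-1-m}\subseteq N_{-1}^*\subseteq N_0^*\subseteq V_{\kappa-1}.
\]
The annihilator of $N_0^*/N_{-1}^*$ is generated by $b_f(s-1)$, which vanishes to order $\mu(\alpha)$. The product $\prod_{j=0}^{m-1}b_f(-s-\kappa+1+j)$ kills $V_{\kappa-1}/V_{\kappa-1-m}$. It vanishes to order at most $\sum_{j\geq0}\mu(\kappa-\alpha-j)$. This proves (b).

If $\kappa=c$, then $N_0^*/N_{-1}^*=V_{c-1}/V_{c-2}$ after localizing at $s=1-\alpha$. Comparing annihilators gives $\mu(\alpha)=\mu(c-\alpha)$.

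Finally let $\alpha\in\Z$, and put $g=f+z^2$. The Thom--Sebastiani formula \cite[Theorem 0.8]{SaitoMicro} gives $\widetilde b_g(s)=\widetilde b_f(s+\frac12)$. By Lemma \ref{lem-kappa}, we have $c(g)=c+1\leq\kappa(g)\leq\kappa+1$. Apply the case just proved to $g$ and the non-integer $\alpha+\frac12$. This gives (a) and (b) for $f$ and $\alpha$. When $\kappa=c$ it also gives $\mu(\alpha)=\mu(c-\alpha)$.
\end{proof}

\begin{remark}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Ideals in the linkage class of a complete intersection are strongly Cohen--Macaulay \cite{Huneke}. So the symmetry holds if $J$ is a complete intersection, which covers isolated singularities. It holds if $\sO/J$ is Cohen--Macaulay of codimension two, which is freeness. It also holds if $\sO/J$ is Gorenstein of codimension three.
\item It is not enough for $\sO/J$ to be Cohen--Macaulay. For the generic $3\times3$ determinant, $\sO/J$ is Gorenstein with $c=4$, but $\widetilde b_f=(s+2)(s+3)$.
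\item Strong Euler-homogeneity cannot be dropped. The curve $x^4+xy^4+y^5$ of \cite[Example 3.14]{Acyc} is free and Saito-holonomic. It has the root $-9/20$ and no root $\leq-31/20$, cf.\ \cite{Yano}. So Theorem \ref{thm-main}(a) fails for it.
\item For locally quasi-homogeneous $f$ in three variables, the inclusion $V_{k+1}\subseteq N_k^*$ is due to Bath \cite{BathC3}, who also computes its cokernel.
\end{enumerate}
\end{remark}

\section{The case of hyperplane arrangements and tame divisors}

\subsection{Arbitrary arrangements}

Reduced arrangements are Saito-holonomic and strongly Euler-homogeneous. They have $c=2$ once there are at least two hyperplanes. For a flat $Y$, let $f_Y$ be the product of the linear forms vanishing on $Y$, viewed as a polynomial on $\C^n/Y$. Then $b_{f_Y}$ divides $b_f$. We quote two results on a reduced central arrangement of $d\geq2$ hyperplanes.
\begin{enumerate}[label=(\roman*)]
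\item All roots of $b_f$ lie in $(-2+1/d,0)$ \cite[Theorem 1]{SaitoArr}.
\item If the arrangement is essential and indecomposable of rank $r$, then $-k/d$ is a root for $r\leq k\leq d$ \cite[Theorems 1.3, 1.4]{DY}, \cite[Theorem 1.4]{Wu}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm-arr}]
The case of one hyperplane is trivial. Let $0<\alpha<1$. By (i), only the term $j=0$ survives in Theorem \ref{thm-main}(a), so $\mu(\alpha)\leq\mu(2-\alpha)$. By (ii), applied to each dense flat, $\mathcal C(f)\cap[-1,0)\subseteq Z(b_f)$. Since $\mathcal C(f)$ is symmetric about $-1$, we conclude that $\mathcal C(f)\subseteq Z(b_f)$.

The upper bound is a standard consequence of (i). Let $-\alpha\neq-1$ be a root, and choose $Y$ of least rank with $b_{f_Y}(-\alpha)=0$. If $f_1$ and $f_2$ use disjoint sets of variables, then $b_{f_1f_2}$ divides $b_{f_1}b_{f_2}$. So $Y$ is dense.

By minimality, the nonzero module
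\[
\sD[s]f_Y^s\big/\big(\sD[s]f_Y^{s+1}+(s+\alpha)\sD[s]f_Y^s\big)
\]
is supported at the origin of $\C^n/Y$. The Euler operator $\sum x_i\partial_i$ acts on its generator by $-d_Y\alpha$. On a module supported at the origin, its eigenvalues lie in $\{-r_Y,-r_Y-1,\dots\}$. So $\alpha=k/d_Y$ with $k\geq r_Y$, and $k\leq2d_Y-2$ by (i). Thus $-\alpha\in\mathcal C(f)\cup\mathcal T(f)$.

If $\kappa=2$, then $b_f$ is symmetric about $-1$ by Theorem \ref{thm-main}. As $\mathcal T(f)\subseteq(-2,-1)$, the sets $Z(b_f)$ and $\mathcal C(f)$ agree in $[-1,0)$. By symmetry they agree everywhere.
\end{proof}

\begin{corollary}\label{cor-rank4}
Let $f$ be a reduced central arrangement in $\C^4$ that is free away from the origin and has $\pdim\Der(-\log f)\leq1$. Then $b_f(s)=\pm b_f(-s-2)$ and $Z(b_f)=\mathcal C(f)$.
\end{corollary}

\begin{proof}
We check that $\kappa=2$. The module $Z^4$ is free. The module $Z^3$ is isomorphic to the direct summand $\Der_0\subseteq\Der(-\log f)$ of derivations that kill $f$. Hence $\Ext^2(Z^3,\sO)=0$.

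The module $Z^2\simeq\Omega^1_E$ is the dual of $\Der_0$. Dualizing a free resolution of $\Der_0$ of length one exhibits $Z^2$ as a second syzygy of $M=\Ext^1(\Der_0,\sO)$. This $M$ has finite length, so $\Ext^1(Z^2,\sO)=\Ext^3(M,\sO)=0$.
\end{proof}

\begin{example}\label{ex-ER}
Let $f$ be the product of the fifteen forms $\sum_{i\in I}x_i$, where $\emptyset\neq I\subseteq\{1,2,3,4\}$. This is the Edelman--Reiner arrangement. It is free away from the origin and has $\pdim\Der(-\log f)=1$ \cite{MS}. The proof above shows that $\pdim\Omega^1(\log f)=2$, so $f$ is neither free nor tame. Nevertheless $b_f$ is symmetric about $-1$.

Apart from the hyperplanes, the dense flats have $(r_Y,d_Y)=(2,3)$, $(3,5)$, $(3,7)$ or $(4,15)$. Therefore
\[
Z(b_f)=\{-k/15\mid4\leq k\leq26\}\cup\{-k/7\mid3\leq k\leq11\}.
\]
\end{example}

\subsection{Tame divisors}

A divisor is \emph{tame} if $\pdim\Omega^p(\log f)\leq p$ for all $p$. This holds automatically when $n\leq3$. We will use the following result.

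\begin{lemma}[Noncommutative Acyclicity Lemma {\cite[Lemma 2.4]{Acyc}}]\label{lem-acyc}
Let $0\to M_m\to\cdots\to M_0$ be a complex of finite modules over an Auslander regular ring, with $\pdim M_q\leq m-q$ for all $q$. If $i>0$ is the largest index with $H_i\neq0$, then $j(H_i)\leq m-i$.
\end{lemma}

The next statement is known, by \cite{BathC3} combined with \cite[Theorem 3.26]{Walther17}. Lemma \ref{lem-negligible} gives a short proof.

\begin{proposition}\label{prop-resolution}
If $f$ is tame, Saito-holonomic and strongly Euler-homogeneous, then $L_k$ resolves $N_k$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem-acyc} to the augmented complex, with $m=n+1$ and $M_0=N_k$. If the complex is not exact, it has a homology module of grade at most $n$. This contradicts Lemma \ref{lem-negligible}, whose proof applies equally at smooth points of $D$.
\end{proof}

Now let $D$ be \emph{locally quasi-homogeneous}: at each of its points it is defined, in suitable coordinates, by a polynomial that is homogeneous for positive weights. Such a divisor is Saito-holonomic and strongly Euler-homogeneous.

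Along a logarithmic stratum $\sigma\subseteq D$ of codimension $r$, the pair $(X,D)$ is locally the product of $(\C^r,\Var(g_\sigma))$ with a smooth factor. Here $g_\sigma$ is a weighted homogeneous polynomial, again locally quasi-homogeneous; this follows by iterating \cite[Proposition 2.4]{CNM}. If $D$ is tame, so is $g_\sigma$.

Choose positive rational weights with $\deg g_\sigma=1$, and put $\deg dx_i=\deg x_i$. Using the graded modules of algebraic logarithmic forms, define
\[
P_\sigma(t)=t(1-t)\sum_{p=0}^r(-1)^{r-p}\,p\,\Hilb\big(\Omega^p(\log g_\sigma);t\big).
\]

\begin{theorem}\label{thm-tame}
Let $D$ be tame and locally quasi-homogeneous. Each $P_\sigma$ is a finite sum of monomials. The number $-\alpha$ is a root of the Bernstein--Sato polynomial at $\fx$ if and only if $t^\alpha$ occurs in $P_\sigma$ for some stratum $\sigma\subseteq D$ whose closure contains $\fx$.
\end{theorem}

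\begin{proof}
Fix $\sigma$ and write $g=g_\sigma$ and $R=\C[x_1,\dots,x_r]$. Let $\mathbb A$ be the Weyl algebra of $R$. Form $L_k$ and $N_k$ for $g$ over $\mathbb A[s]$, and grade them by $\deg s=\deg g^s=0$. Exactness can be checked on analytic stalks, so $L_k$ resolves $N_k$ by Proposition \ref{prop-resolution}.

Write $Q=N_0/N_1=\bigoplus_\alpha Q_\alpha$, where $Q_\alpha$ is killed by a power of $s+\alpha$. Then $Q_\alpha\neq0$ exactly when $b_g(-\alpha)=0$.

\emph{Step 1: an Euler characteristic.} Since $\mathbb A$ is flat over $R$, the terms of $L_k$ are acyclic for $-\otimes_{\mathbb A}R$. So $\Tor^{\mathbb A}_{r-p}(Q,R)$ is the $p$-th cohomology of the complex
\[
C^p=U^p[s]\,g^s,\qquad U^p=g\,\Omega^p(\log g)\big/g^2\,\Omega^p(\log g),
\]
with differential $d+s\,\frac{dg}{g}\wedge$.

Let $C_{\leq i}\subseteq C$ be the subcomplex whose $p$-th term consists of the elements of $s$-degree at most $i+p$. For $i\geq0$ the quotient $C_{\leq i}/C_{\leq i-1}$ is $(U^\bullet,\frac{dg}{g}\wedge)$. Contraction with the weighted Euler field shows that this is exact. Hence $C$ is quasi-isomorphic to $C_{\leq-1}$, whose $p$-th term is a sum of $p$ copies of $U^p$. This gives
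\[
P_\sigma(t)=\sum_i(-1)^i\Hilb\big(\Tor_i^{\mathbb A}(Q,R);t\big).
\]

\emph{Step 2: separating the roots.} By Cartan's formula, the same contraction makes $s+\beta$ null-homotopic on the degree $\beta$ part of $C$. So the degree $\alpha$ part of $\Tor^{\mathbb A}_i(Q,R)$ is exactly $\Tor^{\mathbb A}_i(Q_\alpha,R)$. The coefficient of $t^\alpha$ in $P_\sigma$ is therefore
\begin{equation}\label{eqn-coefficient}
\sum_i(-1)^i\dim\Tor_i^{\mathbb A}(Q_\alpha,R).
\end{equation}
If it is nonzero, then $-\alpha$ is a root of $b_g$. This proves finiteness. It also proves one implication, because $b_g$ divides the Bernstein--Sato polynomial at $\fx$.

\emph{Step 3: the converse.} Let $-\alpha$ be a root at $\fx$. Among the strata whose closure contains $\fx$, choose $\sigma$ of least codimension with $b_{g_\sigma}(-\alpha)=0$. The nonzero points of $\Var(g_\sigma)$ near the origin correspond to strata of smaller codimension. By homogeneity, $Q_\alpha$ is then supported at the origin.

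By Kashiwara's equivalence, $Q_\alpha\simeq(\C\otimes_R\mathbb A)^{e}$ for some $e>0$. Hence $Q_\alpha\otimes^{\mathbb L}_{\mathbb A}R=\C^e$, and \eqref{eqn-coefficient} equals $e\neq0$.
\end{proof}

For instance, the cusp has $P_\sigma=t^{5/6}-t+t^{7/6}$ at the origin, and $P_\sigma=t$ along its smooth part. Theorem \ref{thm-tame} also gives a numerical test for the Logarithmic Comparison Theorem. For isolated singularities such a test is due to Holland and Mond \cite{HM}.

\begin{corollary}
A tame locally quasi-homogeneous divisor satisfies the Logarithmic Comparison Theorem if and only if no $P_\sigma$ contains a term $t^k$ with $k\in\Z_{\geq2}$.
\end{corollary}

\begin{proof}
By \cite{BathSaito}, the comparison theorem excludes integer roots below $-1$. The converse is proved there when $L_{-1}/sL_{-1}$ is exact outside its top degree. This holds by Proposition \ref{prop-resolution}, since $s$ is a nonzerodivisor on $N_{-1}$ and on each term of $L_{-1}$. Now apply Theorem \ref{thm-tame}.
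\end{proof}

\subsection{Tame arrangements}

Let $g=\ell_1\cdots\ell_d\in R=\C[x_1,\dots,x_r]$ be an essential indecomposable arrangement with $r\geq2$. Take $a\in\C^d$ generic subject to $\sum a_i=0$, and put $\eta=\sum a_i\,d\ell_i/\ell_i$. The critical set $\Sigma$ of the master function $\prod\ell_i^{a_i}$ is the zero scheme of $\eta$ on the complement of the arrangement in $\mathbb P^{r-1}$. It is finite and reduced, and its cardinality is Crapo's beta invariant \cite{OT}. This invariant is positive because $g$ is indecomposable \cite{Crapo}.

The complex in the next proof is the one used to study critical sets in \cite{CDFV}.

\begin{proof}[Proof of Theorem \ref{thm-tamearr}]
The strata are indexed by the flats, with models $f_Y$. We saw in the proof of Theorem \ref{thm-arr} that a flat of least rank producing a given root is dense. So by Theorem \ref{thm-tame} and its proof, it suffices to compute $P=P_\sigma$ for a tame $g$ as above.

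Use the standard grading, with variable $u=t^{1/d}$, and let $E$ be the Euler field divided by $d$. By \eqref{eqn-split},
\[
P=u^d(1-u^d)\sum_{p=0}^{r-1}(-1)^{r-1-p}\Hilb(\Omega_E^p;u).
\]
The module $\Omega^{r-1}_E$ is free on the form $\iota_E(dx)/g$, which has degree $r-d$. Since $\iota_E\eta=0$, we get a graded complex
\begin{equation}\label{eqn-critical}
0\to\Omega_E^0\xrightarrow{\eta\wedge}\cdots\xrightarrow{\eta\wedge}\Omega_E^{r-1}\to(R/I_\Sigma)(d-r)\to0,
\end{equation}
where $I_\Sigma$ is the homogeneous ideal of $\Sigma$.

We claim that \eqref{eqn-critical} is exact off the origin. Off the arrangement it is the Koszul resolution of the cone over $\Sigma$. At a point $\fy\neq0$ of the arrangement, let $Y'$ be the smallest flat through $\fy$. Take an Euler field transversal to $Y'$ and vanishing on it. This field is logarithmic near $\fy$. Its contraction with $\eta$ takes the value $\sum_{\ell_i(\fy)=0}a_i$ at $\fy$, which is nonzero by genericity. So $(\Omega^\bullet(\log g),\eta\wedge)$ is exact at $\fy$, and so is its direct summand $(\Omega_E^\bullet,\eta\wedge)$. This proves the claim.

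The homology of \eqref{eqn-critical} thus has finite length, so each nonzero homology module has grade $r$. By tameness, Lemma \ref{lem-acyc} applies with $m=r$. Therefore \eqref{eqn-critical} is exact, and
\[
P=u^r(1+u+\dots+u^{d-1})\,h(u),\qquad h(u)=(1-u)\Hilb(R/I_\Sigma;u).
\]
The Hilbert function of a finite set of points increases strictly until it reaches the number of points. So $h$ has degree $\rho=\rho_Y$ and positive coefficients in all degrees from $0$ to $\rho$. Hence $u^k$ occurs in $P$ exactly when $r\leq k<d+r+\rho$.
\end{proof}

\end{document}
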